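\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cA}{{\cal A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\al}{\alpha}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\ {\em Q.E.D.}\par\medskip}

\begin{document}

\begin{center}
\Large\bf A short derivation of all constant r-matrices\\
of the degenerate Calogero-Moser models
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.2in}

\begin{center}{\bf Abstract}\end{center}

Feh\'er and Pusztai classified the constant r-matrices that arise from
coordinate dependent gauge transformations of the standard Lax matrix of the
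rational, hyperbolic and trigonometric $gl_n$ Calogero-Moser models. A short,
self-contained proof of their theorem is given. We show at the outset that any
such r-matrix is antisymmetric up to trivial terms. This fixes the off-diagonal
part of the gauge potential up to one constant and transposition, and flatness
fixes the rest. The r-matrices themselves, the Yang-Baxter equation and the
Cremmer-Gervais and Frobenius forms are then read off from one divided
difference operator. The proof covers every $n\geq 3$. For $n=2$ the list is
shown to be incomplete, and it becomes complete under an extra hypothesis,
which holds in particular for antisymmetric r-matrices.

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of
\cite{FP}, which lists the constant r-matrices of the degenerate
Calogero-Moser models \cite{C,M}.

Recall that an r-matrix for a $gl_n$-valued Lax matrix $L$ is a tensor
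$r=r_{12}$ such that
\be
\{L_1,L_2\}=[r_{12},L_1]-[r_{21},L_2],
\qquad L_1=L\otimes\one,\quad L_2=\one\otimes L
\label{rm}\ee
(see \cite{BV}). For the standard Calogero-Moser Lax matrix, Avan and Talon
\cite{AT} found an r-matrix depending on the coordinates $q$, and Braden and
Suzuki \cite{BS} analyzed all such r-matrices. Constant R-matrices for these
models and their relativistic versions appeared in \cite{H,AHZ}. Feh\'er and
Pusztai asked for {\em all} pairs $(g(q),r')$ such that $L'=gLg^{-1}$ obeys
(\ref{rm}) with a constant $r'$. Their answer is that, up to obvious
equivalences, there is a single family, labelled by a scalar $\Omega$. Its
$sl_n$-part is of Cremmer-Gervais type \cite{CG,GG} in the hyperbolic and
trigonometric cases, and in the rational case the family contains the r-matrix
of a Frobenius subalgebra \cite{BD}.

The only proof of completeness known to us is that of \cite{FP}. It
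parametrizes all $r(q)$ with the help of \cite{BS}, determines the free
functions and the root part of the gauge potential by a long case analysis, and
solves four more systems of differential equations for the remaining
components. An identity for elementary symmetric functions then yields $r'$.
Here we keep $r(q)$ and the gauge potential together in one tensor $\rho$, and
prove first that $\rho$ is antisymmetric in its mixed components. After this
the root part follows in a few lines. No equation has to be solved for the
Cartan part, because flatness makes it unique and the explicit family supplies
it.

Several ingredients are taken from earlier work, though everything we use is
proved below. Proposition 1 and the vanishing of $\lambda$ in Proposition 2
follow \cite{BS}. The component equations of section 3 and the signs
$\varepsilon_\al$ occur in \cite{FP} (there with $m=0$), as do the functions
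$\psi_j$ of section 4. The description of the r-matrices by operators on
functions goes back to Shibukawa and Ueno \cite{SU} and was developed for the
present family by Endelman and Hodges \cite{EH}. Ogievetsky and Popov \cite{OP}
related these B\'ezout operators to Lagrange bases, and the Frobenius r-matrix
in the form (\ref{frob}) goes back to Arutyunov and Frolov \cite{AF}. What we
add is the short completeness argument and the treatment of small $n$.

Small $n$ does need attention. The result of \cite{BS} on which \cite{FP}
relies, the absence of $E_\al\otimes E_\al$ terms in $r(q)$, is derived there
for $n\geq4$ (compare \cite{BS2}). We show that the classification is
nevertheless true for $n=3$. For $n=2$ it is false without a further
assumption.

The paper is arranged as follows. Section 2 turns (\ref{rm}) into linear
equations for $r(q)$. Section 3 proves that a solution is determined by one
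constant $\Omega$. Section 4 constructs a solution for every $\Omega$, which
gives the main result, Theorem 6. Section 5 identifies the r-matrices, and
section 6 is a summary. The cases $n=3$ and $n=2$ are completed in two short
appendices.

\section{The linear equations for $r(q)$}

In the rational, hyperbolic and trigonometric cases, respectively, let
\[
s(x)=x,\quad a^{-1}\sinh ax,\quad a^{-1}\sin ax,
\qquad\qquad \cB=0,\quad a^2,\quad -a^2,
\]
where $a>0$. Thus $s''=\cB s$. For $w=1/s$ and $F=s'/s=-w'/w$, the addition
formulas give $F'=-w^2$ and
\begin{align}
(F(x)+F(y))\,w(x+y)&=w(x)w(y),\label{add1}\\
F(x-y)\,(F(x)-F(y))&=\cB-F(x)F(y).\label{add2}
\end{align}

We work in $gl_n=gl_n({\mathbb C})$, with matrix units $e_{ij}$ and the space
$\cH$ of diagonal matrices $h=\sum h^kH_k$, where $H_k=e_{kk}$. A root
$\al\in\Phi$ is written as a pair $ij$ of distinct indices, and then
\[
\al(h)=h^i-h^j,\quad E_\al=e_{ij},\quad H_\al=H_i-H_j,\quad K_\al=H_i+H_j .
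\]
The coefficient of $E_\al$ in a matrix $Z$ is $Z_\al$. We write
$Y\wedge Z=Y\otimes Z-Z\otimes Y$, and $Y\equiv Z$ means that $Y-Z$ is a
multiple of the unit matrix $\one$.

The coordinates $q$ range over a connected open set $U\subset{\mathbb R}^n$ on
which $s(q_i-q_j)\neq0$ for $i\ne j$, and all functions on $U$ are smooth. Put
$w_{ij}=w(q_i-q_j)$ and $F_{ij}=F(q_i-q_j)$. The Poisson brackets are
$\{p_k,q_l\}=\delta_{kl}$, and the Lax matrix is
\[
L=p+\sqrt{-1}\,W,\qquad p=\sum_kp_kH_k,\qquad W=\sum_\al w_\al E_\al .
\]

\begin{stat}{Proposition 1}
A function $r(q)$ satisfies (\ref{rm}) if and only if it has the form
\be
r=\sum_\al\bigl(f_\al E_\al\otimes E_{-\al}+m_\al E_\al\otimes E_\al
+t_\al\otimes E_\al\bigr)+r_0,\qquad f_{-\al}=-f_\al,
\label{shape}\ee
with $t_\al\in\cH$ and $r_0\in\cH\otimes\cH$, and the following two conditions
hold. First,
\be
(\al\otimes{\rm id})\,r_0=(f_\al-m_\al+F_\al)H_\al .
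\label{r0}\ee
Second, the antisymmetric expression
$G(\al,\beta)=w_\al\,\al(t_\beta)-w_\beta\,\beta(t_\al)$ takes the values
\be
\begin{gathered}
G(ij,jl)=-(f_{ij}+f_{jl})w_{il},\\
G(ij,lj)=(m_{ij}+m_{lj})w_{il},\qquad G(ji,jl)=(m_{ji}+m_{jl})w_{il}
\end{gathered}
\label{G}\ee
for distinct $i,j,l$, and vanishes when neither $\al+\beta$ nor $\al-\beta$ is
a root.
\end{stat}

\begin{pf}
Since $\{L_1,L_2\}=\sqrt{-1}\sum w'_\al H_\al\wedge E_\al$, equation (\ref{rm})
says that the two tensors
\[
[r,p\otimes\one]\qquad\hbox{and}\qquad
[r,W\otimes\one]-\sum_\al w'_\al H_\al\otimes E_\al
\]
are symmetric. The first is symmetric for all $p$ precisely when $r$ has no
$E_\al\otimes\cH$ components and its $E_\al\otimes E_\beta$ coefficients obey
$\al(p)r^{\al\beta}=\beta(p)r^{\beta\al}$. This is (\ref{shape}).

Now $r=\sum r_\beta\otimes E_\beta+r_0$ with
$r_\beta=t_\beta-f_\beta E_{-\beta}+m_\beta E_\beta$. The diagonal part of
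$[r_\al,W]$ is $(f_\al-m_\al)w_\al H_\al$. Hence comparing the
$\cH\otimes E_\al$ and $E_\al\otimes\cH$ components of the second tensor gives
(\ref{r0}). The remaining requirement is $[r_\beta,W]_\al=[r_\al,W]_\beta$. It
becomes the condition on $G$ upon inserting $[h,W]_\al=\al(h)w_\al$ for
$h\in\cH$ and $[e_{ij},W]_{kl}=\delta_{ik}W_{jl}-\delta_{jl}W_{ki}$.
\end{pf}

Note that $G(\al,-\al)=0$ means
\be
\al(t_\al)=\al(t_{-\al}).
\label{tt}\ee

\begin{stat}{Proposition 2}
Let $n\geq3$ and let $r(q)$ satisfy (\ref{rm}). Then $r_0\in\one\otimes\cH$ and
\be
f_\al=m_\al-F_\al,\qquad m_{-\al}=-m_\al,\qquad
\frac{m_{ij}}{w_{ij}^2}=-\frac{m_{il}}{w_{il}^2}\quad(i,j,l\hbox{ distinct}).
\label{m}\ee
In particular, $m=0$ if $n\geq4$. Whenever $m=0$, we have
\be
t_\al-t_{-\al}\equiv-w_\al K_\al .
\label{tK}\ee
\end{stat}

\begin{pf}
The left side of (\ref{r0}) is linear in $\al$, while $H_{il}=H_{ij}+H_{jl}$
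with independent summands. So $\lambda=f_\al-m_\al+F_\al$ does not depend on
$\al$. As $f$ and $F$ are odd, $m_\al+m_{-\al}=-2\lambda$.

Put $u=t_{jl}-t_{lj}$. Then $G(\al,jl)-G(\al,lj)=w_\al\,\al(u)$, which is even
in $\al$. Evaluating it by (\ref{G}) for $\al=ij$ and for $\al=ji$, we get
\[
w_{ij}(u^i-u^j)=-(f_{ij}+f_{jl}+m_{ij}+m_{lj})w_{il}
=-(f_{ij}+f_{jl}-m_{ji}-m_{jl})w_{il}.
\]
Thus $\lambda=0$, which proves the claim on $r_0$ and the first two relations
in (\ref{m}). By (\ref{add1}), the last display and its version with $j$ and
$l$ exchanged now read
\[
u^i-u^j=w_{jl}-2m_{ij}\frac{w_{il}}{w_{ij}},\qquad
u^i-u^l=w_{jl}+2m_{il}\frac{w_{ij}}{w_{il}} .
\]
Since $u^j=u^l$ by (\ref{tt}), we obtain the third relation in (\ref{m}), and
also (\ref{tK}) if $m=0$. For $n\geq4$, three of the numbers $m_{ij}/w_{ij}^2$
with a given $i$ are pairwise opposite, so they vanish.
\end{pf}

\section{Which gauge potentials can occur?}

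We call $(g,r')$ a {\em solution} if $g:U\to GL_n$, the tensor $r'$ is
constant, and $L'=gLg^{-1}$ satisfies (\ref{rm}) with $r'$. New solutions are
obtained by the {\em trivial changes}
\be
(g,r')\mapsto\bigl(c\,g_0g,\ (g_0\otimes g_0)r'(g_0\otimes g_0)^{-1}
+\one\otimes Q'\bigr),
\label{triv}\ee
where $c(q)\neq0$ is a scalar function and $g_0\in GL_n$, $Q'\in gl_n$ are
constant. Moreover, $L(q,p)^T=-L(q,-p)$, and $p\mapsto-p$ reverses the Poisson
bracket. Therefore {\em transposition},
\be
(g,r')\mapsto\bigl((g^T)^{-1},\,-r'^{\,T}\bigr),
\label{transp}\ee
also preserves solutions. Here $T$ acts on both factors of $r'$.

For any $g$ and constant $r'$, define
\[
A=\sum_kA_k\,dq_k=-g^{-1}dg,\qquad
\rho=(g\otimes g)^{-1}r'(g\otimes g),\qquad
r=\rho-\sum_kA_k\otimes H_k .
\]
Since $\partial_kL'=g(\partial_kL-[A_k,L])g^{-1}$, the pair $(g,r')$ is a
solution if and only if $r$ satisfies (\ref{rm}) for $L$. The definitions also
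give
\be
dA=A\wedge A,\qquad d\rho=[A\otimes\one+\one\otimes A,\rho],
\label{const}\ee
where the wedge of forms is the exterior product. We identify one-forms with
elements of $\cH$ by $dq_k\leftrightarrow H_k$. The entries of $A$ are then
$\cH$-valued functions $A^{ij}$, and the mixed components of $\rho$ are
$t_\al\otimes E_\al+E_\al\otimes A^\al$. For $\al=ij$ we put
\[
z_\al=t_\al+A^\al,\qquad\theta_\al=A^{ii}-A^{jj}.
\]
Thus $z_\al$ measures the failure of the mixed components to be antisymmetric.

Let $(g,r')$ be a solution. By (\ref{shape}), the $E_\al\otimes E_\beta$
component of the second equation in (\ref{const}) is
\[
d\rho^{\al\beta}=[A,\,t_\beta-f_\beta E_{-\beta}+m_\beta E_\beta]_\al
+[A,\,A^\al+f_\al E_{-\al}+m_\al E_\al]_\beta .
\]
Here $[A,h]_\al=-\al(h)A^\al$ for $h\in\cH$ and $[A,E_\al]_\al=\theta_\al$,
while $[A,E_\gamma]_\al=0$ unless $\al-\gamma\in\Phi\cup\{0\}$. We need four
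consequences:
\begin{align}
dm_\al&=2m_\al\theta_\al-\al(z_\al)A^\al,\label{c1}\\
df_\al&=\al(A^\al)A^{-\al}-\al(t_{-\al})A^\al,\label{c2}\\
0&=\al(t_\beta)A^\al+\beta(A^\al)A^\beta
&&\hbox{if $\al-\beta\in\Phi$ and $m=0$},\label{c3}\\
0&=\al(z_\beta)A^\al+\beta(z_\al)A^\beta
&&\hbox{if $\al+\beta\in\Phi$}.\label{c4}
\end{align}
The first two are the cases $\beta=\pm\al$. The last is the sum of the
$(\al,\beta)$ and $(\beta,\al)$ components, in which the terms with $f$ cancel.

\begin{stat}{Proposition 3}
Let $n\geq3$. Every solution has $m=0$ and $t_\al\equiv-A^\al$. After a
transposition if necessary, there is a constant $\Omega$ such that
\be
A^{ij}=w_{ij}(H_i+\Omega\one)\qquad(i\neq j).
\label{Aij}\ee
\end{stat}

\begin{pf}
We have $m=0$ by Proposition 2 if $n\geq4$, and by appendix A if $n=3$. Hence
$f=-F$ and $df_\al=w_\al^2H_\al$.

{\em Step 1: opposite roots.} By (\ref{c2}), $A^\al$ vanishes nowhere. So
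(\ref{c1}) gives $\al(z_\al)=0$, and (\ref{tt}) yields
$\al(A^\al)=-\al(t_{\pm\al})=\al(A^{-\al})$. Equation (\ref{c2}) becomes
$w_\al^2H_\al=\al(A^\al)(A^\al+A^{-\al})$. Applying $\al$ to it, we find
\be
\al(A^\al)=\varepsilon_\al w_\al,\qquad
A^\al+A^{-\al}=\varepsilon_\al w_\al H_\al,\qquad
\varepsilon_\al=\varepsilon_{-\al}=\pm1 .
\label{eps}\ee
The signs are constant by continuity.

{\em Step 2: antisymmetry.} If $\al+\beta\in\Phi$, then $A^\al$ and $A^\beta$
are independent at every point. Indeed, suppose they are proportional. Then
$\beta(A^\al)\neq0$ by (\ref{eps}), so (\ref{c3}) for the pair $(\al,-\beta)$
puts $A^{-\beta}$ on the line spanned by $A^\al$ and $A^\beta$. By (\ref{eps})
this line contains $H_\beta$, and by symmetry it contains $H_\al$, which is
impossible. Now (\ref{c4}) gives $\beta(z_\al)=0$ whenever $\al+\beta\in\Phi$.
Taking $\al=ij$ and $\beta=jl,\,li$, we see that all entries of $z_\al$ are
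equal. That is, $t_\al\equiv-A^\al$.

{\em Step 3: the root part.} Equation (\ref{tK}) now reads
$A^\al-A^{-\al}\equiv w_\al K_\al$. Adding this to (\ref{eps}), we obtain
\[
A^{ij}=w_{ij}(H_i+\Omega_{ij}\one)\ \hbox{ if }\varepsilon_{ij}=1,\qquad
A^{ij}=w_{ij}(H_j+\Omega_{ij}\one)\ \hbox{ if }\varepsilon_{ij}=-1,
\]
with functions $\Omega_{ij}=\Omega_{ji}$. Transposition replaces $A$ by $-A^T$
and reverses all the signs, so we may assume that some $\varepsilon_{ij}=1$.
For $\al=ij$ and $\beta=il$, equation (\ref{c3}) says
$\al(A^{il})A^{ij}=w_{ij}A^{il}$. The right side is nonzero, which forces
$\varepsilon_{il}=1$ and then $\Omega_{il}=\Omega_{ij}$. Repeating this, we
reach all pairs of indices and get (\ref{Aij}) with a function $\Omega$.

{\em Step 4: $\Omega$ is constant.} Write
$\rho(Y)=\tr_2(\rho\,(\one\otimes Y))$. Then $\rho(H_l)\equiv A_l$, because
$r_0\in\one\otimes\cH$, and $\rho(E_\al)=t_{-\al}-F_\al E_\al$. The two
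equations in (\ref{const}) give
\[
\partial_lA_k=\partial_kA_l-[A_k,A_l]\equiv\rho([H_l,A_k]).
\]
The $E_\al$ component is $\partial_l(A_k)_\al=-\al(H_l)F_\al\,(A_k)_\al$. Since
$w_\al$ obeys the same equation, $A^\al/w_\al$ is constant.
\end{pf}

\begin{stat}{Theorem 4}
For $n\geq3$, two solutions that satisfy (\ref{Aij}) with the same $\Omega$
differ by a trivial change.
\end{stat}

\begin{pf}
Mark the second solution by a hat. The off-diagonal entries of $dA=A\wedge A$
are
\[
dA^{ij}=\theta_{ij}\wedge A^{ij}+\sum_{l\neq i,j}A^{il}\wedge A^{lj}.
\]
Hence the one-form $\theta_{ij}-\hat\theta_{ij}$ is a multiple of $A^{ij}$, and
likewise of $A^{ji}$. It vanishes, because $H_i+\Omega\one$ and
$H_j+\Omega\one$ are independent for $n\geq3$. So $A_k\equiv\hat A_k$. This
makes the class of $g\hat g^{-1}$ modulo scalars constant, that is,
$g=c\,g_0\hat g$. By Propositions 2 and 3, $r-\hat r$ lies in
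$\one\otimes gl_n$, and therefore so does $\rho-\hat\rho$. Conjugating by
$g\otimes g$ gives (\ref{triv}), where $Q'$ is constant because both
r-matrices are.
\end{pf}

\section{Constant r-matrices from divided differences}

It remains to exhibit one solution for each $\Omega$. In this section and the
next, the constructions are valid for all $n\geq2$. We identify
${\mathbb C}^n$ with the space $V$ of functions of $x$ that has the basis
\[
v_j=s^{\,n-j}(s')^{j-1}=s^{\,n-1}F^{\,j-1},\qquad j=1,\dots,n .
\]
Any product of $n-1$ translates of $s$ belongs to $V$. The derivative $D=d/dx$
acts on $V$ and generates the translations. Its matrix is
\be
D=\sum_{k=1}^{n-1}\bigl((n-k)\,e_{k+1,k}+\cB\,k\,e_{k,k+1}\bigr).
\label{D}\ee
On the elements $\phi(x,y)$ of $V\otimes V$ consider the operator
\be
R=F(x-y)(P-1),\qquad(P\phi)(x,y)=\phi(y,x).
\label{R}\ee
Clearly $PRP=-R$, and $R$ commutes with $D\otimes\one+\one\otimes D$. To find
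its matrix, put $\xi=F(x)$, $\eta=F(y)$ and drop the symmetric factor
$(s(x)s(y))^{n-1}$. For $j<l$, (\ref{add2}) gives
\[
R\,\xi^{j-1}\eta^{l-1}
=(\cB-\xi\eta)\frac{\xi^{l-1}\eta^{j-1}-\xi^{j-1}\eta^{l-1}}{\xi-\eta}
=(\cB-\xi\eta)\sum_{\substack{i+k+1=j+l\\ i,k\geq j}}\xi^{i-1}\eta^{k-1}.
\]
Thus $R$ preserves $V\otimes V$, and
\be
R=\sum_{(i,j,k,l)\in S}
\bigl(\cB\,e_{ij}\wedge e_{kl}-e_{i+1,j}\wedge e_{k+1,l}\bigr),
\label{Rmat}\ee
\[
S=\{(i,j,k,l)\mid i+k+1=j+l,\ \ 1\leq j\leq i<n,\ \ j\leq k<n,\ \ l\leq n\}.
\]

Next, let $\tilde g(q)$ be the matrix whose $j$-th column is
\[
\psi_j(x)=\prod_{l\neq j}s(x+q_l).
\]
It is invertible, since $\psi_j(-q_i)\neq0$ exactly when $i=j$. For
$\Omega\in{\mathbb C}$ define
\be
g_\Omega=\exp\Bigl(\Omega D\sum_kq_k\Bigr)\,\tilde g,\qquad
r'_\Omega=R-\Omega\,D\wedge\one .
\label{family}\ee

\begin{stat}{Proposition 5}
The pair $(g_\Omega,r'_\Omega)$ is a solution, and it satisfies (\ref{Aij}).
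\end{stat}

\begin{pf}
We begin with $\Omega=0$, marked by a tilde. Fix $i\neq j$ and put
$\Pi(x)=\prod_{l\neq i,j}s(x+q_l)$. Every linear combination $\phi$ of $s$ and
$s'$ is determined by its values at $-q_i$ and $-q_j$, whence
\be
\Pi\,\phi=w_{ji}\,\phi(-q_i)\,\psi_i+w_{ij}\,\phi(-q_j)\,\psi_j .
\label{interp}\ee
With $\phi(x)=s'(x+q_i)$ this gives
$\partial_i\psi_j=w_{ji}\psi_i+F_{ij}\psi_j$. As $\partial_j\psi_j=0$, we have
\be
\tilde A_k=\sum_{l\neq k}(w_{kl}e_{kl}+F_{lk}e_{ll}).
\label{At}\ee
The identity $s(x+q_i)s(y+q_j)-s(x+q_j)s(y+q_i)=s(q_j-q_i)s(x-y)$, followed by
(\ref{interp}) in both variables, yields
\begin{align}
R(\psi_i\otimes\psi_j)&=s(q_j-q_i)\,\Pi(x)\Pi(y)\,s'(x-y)\nonumber\\
&=F_{ij}(\psi_i\otimes\psi_j+\psi_j\otimes\psi_i)
-w_{ij}(\psi_i\otimes\psi_i+\psi_j\otimes\psi_j).
\label{Rpsi}
\end{align}
Together with $R(\psi_i\otimes\psi_i)=0$, this is the matrix $\tilde\rho$.
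Subtracting $\sum\tilde A_k\otimes H_k$ leaves
\[
\tilde r=-\sum_{i\neq j}(F_{ij}\,e_{ij}\otimes e_{ji}+w_{ij}\,H_i\otimes e_{ij}).
\]
Here $f=-F$, $m=0$, $r_0=0$ and
$G(ij,kl)=w_{ij}w_{kl}(\delta_{jk}-\delta_{il})$. By (\ref{add1}), the
conditions of Proposition 1 hold.

For general $\Omega$, note that $D\psi_j=\sum_k\partial_k\psi_j$. So
$\cA=-\tilde g^{-1}D\tilde g$ equals $\sum_k\tilde A_k$. Since $r'_\Omega$
commutes with simultaneous translations,
\be
A_k=\tilde A_k+\Omega\cA,\qquad\rho=\tilde\rho+\Omega\,\cA\wedge\one,\qquad
r=\tilde r-\Omega\,\one\otimes\cA .
\label{twist}\ee
The term $\one\otimes\cA$ does not affect (\ref{rm}), and (\ref{Aij}) follows
from (\ref{At}).
\end{pf}

\begin{stat}{Theorem 6}
Let $n\geq3$. The solutions are exactly the pairs obtained from
$(g_\Omega,r'_\Omega)$, $\Omega\in{\mathbb C}$, by the operations (\ref{triv})
and (\ref{transp}). Consequently, up to an automorphism of $gl_n$ and a
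constant term $\one\otimes Q'$, every constant r-matrix is one of the
$r'_\Omega$.
\end{stat}

\begin{pf}
Combine Propositions 3 and 5 with Theorem 4. For the last sentence, let $J$ be
the reflection $x\mapsto-x$ acting on $V$. Conjugation by $J\otimes J$ changes
the sign of $r'_\Omega$. Hence $-(r'_\Omega)^T$ is the image of $r'_\Omega$
under the automorphism $Y\mapsto-(JYJ)^T$.
\end{pf}

These are the formulas of \cite{FP}. The matrix called $X$ there is $-D/n$.
Expanding $s(x+q_l)=s(x)s(q_l)(F(x)+F(q_l))$ shows that $\tilde g_{kj}$ is
$\prod_{l\neq j}s(q_l)$ times the elementary symmetric function of degree $n-k$
in the $F(q_l)$, $l\neq j$. This is the product $\varphi\chi$ of \cite{FP}.

\section{The Yang-Baxter equation and the standard forms}

\begin{stat}{Proposition 7}
The tensor $r'=r'_\Omega$ is antisymmetric and satisfies
\be
[r'_{12},r'_{13}]+[r'_{12},r'_{23}]+[r'_{13},r'_{23}]=-\cB\,[P_{13},P_{23}].
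\label{YB}\ee
It lies in $sl_n\wedge sl_n$ if and only if $\Omega=-1/n$.
\end{stat}

\begin{pf}
Write $N_{ij}=F(x_i-x_j)$, so that $R_{ij}=N_{ij}(P_{ij}-1)$. For $\Omega=0$
the left side of (\ref{YB}) is the cyclic sum of $[R_{12},R_{13}]$. The terms
with no permutation cancel. Those with one permutation form the cyclic sum of
$-[N_{12}P_{12},N_{13}+N_{23}]=0$. Those with two permutations add up to
\[
(N_{12}N_{23}+N_{23}N_{31}+N_{31}N_{12})\,[P_{13},P_{23}],
\]
and the scalar factor is $-\cB$ by (\ref{add2}). For general $\Omega$, the
additional terms are multiples of $[R_{ij},D_i+D_j]=0$.

Finally, $\tr_2\tilde r=0$ and $\tr\cA=0$. So (\ref{twist}) gives
$\tr_2\rho=\sum A_k=(1+n\Omega)\cA$, that is, $\tr_2r'_\Omega=-(1+n\Omega)D$.
\end{pf}

The tensor $[P_{13},P_{23}]=\sum e_{ji}\otimes e_{lk}\otimes[e_{ij},e_{kl}]$ is
denoted by $\hat{\cal F}$ in \cite{FP}. The $sl_n$-part of every $r'_\Omega$ is
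$r'_{-1/n}$. Taking both partial traces also shows that
$r'_\Omega+\one\otimes Q'$ lies in $sl_n\otimes sl_n$ only if $\Omega=-1/n$ and
$Q'=0$.

The standard forms are obtained by choosing other bases of $V$. Put
$J_0=\frac12\sum_k(n+1-2k)H_k$. The Cremmer-Gervais r-matrix \cite{GG} is
\[
r_{CG}=\sum_{i<j}\Bigl(e_{ij}\wedge e_{ji}
+2\sum_{k=1}^{j-i-1}e_{i,j-k}\wedge e_{j,i+k}
+\frac{n+2(i-j)}{n}\,H_i\wedge H_j\Bigr).
\]

\begin{stat}{Proposition 8}
In the hyperbolic and trigonometric cases, let $a'=a$ and $a'=\sqrt{-1}\,a$,
respectively. In the basis $u_j=e^{(2j-n-1)a'x}$ of $V$,
\be
r'_\Omega=a'\Bigl(r_{CG}+2\bigl(\Omega+\tfrac1n\bigr)J_0\wedge\one\Bigr)^T .
\label{CG}\ee
In the rational case, in the basis $1,x,\dots,x^{n-1}$, we have
$R=\sum_Se_{ij}\wedge e_{kl}$. This is the inverse of a nondegenerate
coboundary on the Lie algebra ${\mathfrak f}$ of matrices with zero last row.
\end{stat}

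\begin{pf}
In the first case $D=-2a'J_0$, and $F(x-y)=a'(\xi+\eta)/(\xi-\eta)$ with
$\xi=e^{2a'x}$, $\eta=e^{2a'y}$. Summing a geometric series gives, for $i<j$,
\[
R(u_i\otimes u_j)=a'\Bigl(u_j\otimes u_i
+2\sum_{k=1}^{j-i-1}u_{j-k}\otimes u_{i+k}+u_i\otimes u_j\Bigr).
\]
Since $J_0\wedge\one=\sum_{i<j}(j-i)H_i\wedge H_j$, this is (\ref{CG}).

In the rational case $R=(P-1)/(x-y)$, and its matrix is found as in
(\ref{Rmat}). The algebra ${\mathfrak f}$ consists of the operators whose
values have degree less than $n-1$. Fix $q$ and pass to the basis $\psi_j$. As
the $\psi_j$ are monic, the matrices $Y_{ij}=e_{ij}-e_{jj}$ $(i\neq j)$ form a
basis of ${\mathfrak f}$. Since now $F=w$, formula (\ref{Rpsi}) says
\be
R=-\sum_{i<j}\frac{Y_{ij}\wedge Y_{ji}}{q_i-q_j}.
\label{frob}\ee
This is the inverse of the form $\omega(Y,Z)=\sum_kq_k\tr(H_k[Y,Z])$, because
$\omega(Y_{ij},Y_{kl})=(q_i-q_j)\delta_{il}\delta_{jk}$.
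\end{pf}

The constant matrix $g_0$ of \cite[Proposition 7]{FP} performs the same change
of basis. Regard $V$ as a space of polynomials in $s$ and $s'$. Then
$g_0=\exp(-\frac{a'}2s\,\partial_{s'})\exp(\frac1{a'}s'\partial_s)$ maps
$u_j=(s'+a's)^{j-1}(s'-a's)^{n-j}$ to $2^{j-1}(-a')^{n-j}v_j$. These factors
form a geometric progression and so leave (\ref{CG}) unchanged.

\section{Conclusion}

For $n\geq3$ we have proved the classification of \cite{FP} in all three
degenerate cases. Suppose that a coordinate dependent gauge transform of the
standard Lax matrix has a constant r-matrix. Up to automorphisms of $gl_n$ and
a term $\one\otimes Q'$, this r-matrix is the operator
\[
r'_\Omega=F(x-y)(P-1)-\Omega\,(\partial_x-\partial_y)
\]
on $V\otimes V$, whose matrix is given by (\ref{D}) and (\ref{Rmat}). Every
$\Omega$ occurs, and the corresponding gauge transformation has the columns
\[
\prod_{l\neq j}s\Bigl(x+q_l+\Omega\sum_kq_k\Bigr),\qquad j=1,\dots,n.
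\]
The r-matrix satisfies (\ref{YB}). For $\cB\neq0$ its $sl_n$-part is equivalent
to $a'r_{CG}$, and for $\cB=\Omega=0$ it is the Frobenius r-matrix of
Proposition 8.

For $n=2$ the same family exists. It exhausts the solutions with $m=0$, but not
all solutions, as appendix B shows. We have not classified the additional
two-particle solutions.

\appendix
\numberwithin{equation}{section}

\section{Three particles}

We prove that every solution with $n=3$ has $m=0$. Put
$\sigma_\pm=\al(z_{\pm\al})$. Write (\ref{c1}) and (\ref{c2}) for $\al$ and for
$-\al$, and use that $m$ and $f$ are odd. This gives
\be
2\,dm_\al=-\sigma_+A^\al-\sigma_-A^{-\al},\qquad
\sigma_-A^\al=\sigma_+A^{-\al}.
\label{three}\ee
By (\ref{c2}) and (\ref{three}), the span of $A^\al$ and $A^{-\al}$ contains
$df_\al$ and $dm_\al$, and hence their difference $w_\al^2H_\al$. At a point
where $dm_\al\neq0$, the numbers $\sigma_\pm$ are not both zero, so this span
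is the line ${\mathbb C}H_\al$. In particular, $dm_\al\in{\mathbb C}H_\al$
everywhere.

By (\ref{m}), the function $\mu=m_{12}/w_{12}^2$ also equals $m_{23}/w_{23}^2$
and $m_{31}/w_{31}^2$. Its differential is a multiple of both $H_{12}$ and
$H_{23}$, so $\mu$ is constant. Suppose $\mu\neq0$. Then $m_\al=\pm\mu w_\al^2$
and $f_\al=\pm\mu w_\al^2-F_\al$ are nonconstant analytic functions, and we can
choose a point where all $dm_\al$ and $df_\al$ are nonzero. There each $A^\al$
is a multiple of $H_\al$, and it is nonzero by (\ref{c2}). So $A^\al$ and
$A^\beta$ are independent whenever $\al+\beta\in\Phi$. As at the end of Step 2,
(\ref{c4}) then gives $z_\al\equiv0$ for all $\al$. Hence $dm_\al=0$ by
(\ref{three}), a contradiction.

\section{Two particles}

{\em The list is incomplete.} Take $\Omega=-\frac12$ and $g=g_{-1/2}$. The
columns of $g$ are $s(x-\tau)$ and $s(x+\tau)$ with $\tau=(q_1-q_2)/2$. The
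reflection $J={\rm diag}(-1,1)$ therefore satisfies
$g^{-1}Jg=-(e_{12}+e_{21})$, which anticommutes with the traceless part of $L$.
So the traceless part of $L'$ is off-diagonal, and $[e_{12},L']$ is a multiple
of $J$. It follows that $[e_{12}\otimes J,L'_1]$ is symmetric, and that
\[
r'_{-1/2}+e_{12}\otimes J
\]
is another constant r-matrix for $L'$. Its projection to $sl_2\otimes sl_2$ is
not antisymmetric. Hence no automorphism and no term $\one\otimes Q'$ relates
it to any $r'_\Omega$.

\medskip\noindent
{\em Theorem 6 holds for the solutions with $m=0$.} These include all solutions
for which $r'$ is antisymmetric up to a term $\one\otimes Q'$. They also include
all solutions whose $r(q)$ has the form given in \cite[Theorem 1]{FP}.

If $m=0$, then $f_\al+F_\al$ is odd in $\al$, and it is even by (\ref{r0}).
Thus $f=-F$ and $r_0\in\one\otimes\cH$. Also, (\ref{tK}) is just (\ref{tt}).
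The proof of Proposition 3 applies, with $z_\al\equiv0$ already given by
Step 1. The proof of Theorem 4 applies unless $\Omega=-\frac12$, when $A^{12}$
and $A^{21}$ are both multiples of $H_{12}$.

In that case, observe that the projection of $\rho_{12}+\rho_{21}$ to
$sl_2\otimes sl_2$ has the form $\kappa\,H_{12}\otimes H_{12}$. It obeys the
second equation in (\ref{const}), whose $e_{12}\otimes H_{12}$ component gives
$\kappa A^{12}=0$. So $\kappa=0$, which says that $\theta_{12}$ is a multiple
of $H_1+H_2$. The same holds for $\hat\theta_{12}$. Their difference is also a
multiple of $A^{12}$, so it vanishes, and the proof of Theorem 4 continues as
before.

\begin{thebibliography}{99}

\bibitem{FP} L. Feh\'er and B.G. Pusztai, {\em The non-dynamical r-matrices of
the degenerate Calogero-Moser models}, arXiv:math-ph/0005021.

\bibitem{C} F. Calogero, Lett. Nuovo Cim. {\bf 13} (1975) 411.

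\bibitem{M} J. Moser, Adv. Math. {\bf 16} (1975) 197.

\bibitem{BV} O. Babelon and C.-M. Viallet, Phys. Lett. B {\bf 237} (1990) 411.

\bibitem{AT} J. Avan and M. Talon, {\em Classical R-matrix structure for the
Calogero model}, Phys. Lett. B {\bf 303} (1993) 33.

\bibitem{BS} H.W. Braden and T. Suzuki, {\em R-matrices for elliptic
Calogero-Moser models}, arXiv:hep-th/9309033.

\bibitem{H} K. Hasegawa, {\em Ruijsenaars' commuting difference operators as
commuting transfer matrices}, Commun. Math. Phys. {\bf 187} (1997) 289.

\bibitem{AHZ} A. Antonov, K. Hasegawa and A. Zabrodin, {\em On trigonometric
intertwining vectors and non-dynamical R-matrix for the Ruijsenaars model},
Nucl. Phys. B {\bf 503} (1997) 747.

\bibitem{CG} E. Cremmer and J.-L. Gervais, Commun. Math. Phys. {\bf 134} (1990)
619.

\bibitem{GG} M. Gerstenhaber and A. Giaquinto, {\em Boundary solutions of the
classical Yang-Baxter equation}, Lett. Math. Phys. {\bf 40} (1997) 337.

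\bibitem{BD} A.A. Belavin and V.G. Drinfeld, Funct. Anal. Appl. {\bf 16} (1982)
159.

\bibitem{SU} Y. Shibukawa and K. Ueno, {\em Completely ${\mathbb Z}$ symmetric
R matrix}, Lett. Math. Phys. {\bf 25} (1992) 239.

\bibitem{EH} R. Endelman and T.J. Hodges, {\em Generalized Jordanian R-matrices
of Cremmer-Gervais type}, arXiv:math/0003066.

\bibitem{OP} O. Ogievetsky and T. Popov, {\em R-matrices in rime},
arXiv:0704.1947.

\bibitem{AF} G.E. Arutyunov and S.A. Frolov, {\em Quantum dynamical R-matrices
and quantum Frobenius group}, arXiv:q-alg/9610009.

\bibitem{BS2} H.W. Braden and T. Suzuki, {\em R-matrices for the $n=2,3$
elliptic Calogero-Moser models}, arXiv:hep-th/9312031.

\end{thebibliography}

\end{document}
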